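\documentclass{amsproc}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Borsuk numbers of normed spaces]{Splitting sets of diameter one in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C17; Secondary 52A21, 05C15, 54E52}
\keywords{Borsuk number, typical norm, Baire category}

\begin{abstract}
The \emph{Borsuk number} of a normed space is the least number of parts of smaller diameter into which every set of diameter one can be split. Boltyanski and Gohberg conjectured in 1965 that it is at most $2^d$ in dimension $d$. We prove that it is at most $200d^3$ for an open dense set of norms on $\R^d$. These appear to be the first spaces known to have subexponential Borsuk number. We also prove that Borsuk's problem cannot be reduced to finite sets: for every $d\geq 3$ there is a norm on $\R^d$ in which $2d+2$ parts suffice for all finite sets, while some compact set needs more than $2^{d-2}$. This settles a question of Swanepoel, and gives a gap of the kind Kalai asked for.
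\end{abstract}

\maketitle

\section{Introduction}

In 1933 Borsuk \cite{Borsuk} asked whether every set of diameter one in the Euclidean space $\R^d$ can be split into $d+1$ parts of smaller diameter. Kahn and Kalai \cite{KK} showed that for large $d$ at least $1.2^{\sqrt d}$ parts may be needed, and a counterexample in dimension nine was announced recently \cite{OpenAI}. Schramm \cite{Schramm} proved that $(\sqrt{3/2}+o(1))^d$ parts suffice.

Gr\"unbaum \cite{Grunbaum} extended the problem to an arbitrary norm $\nu$ on $\R^d$. Its \emph{Borsuk number} $b(\nu)$ is the least $m$ such that every set of $\nu$-diameter one is a union of $m$ sets of smaller diameter. The Borsuk--Ulam theorem gives $b(\nu)\geq d+1$. Boltyanski and Gohberg \cite{BG} conjectured that $b(\nu)\leq 2^d$, which is the value for the maximum norm. The conjecture is open, and the general bound of Rogers and Zong \cite{RZ} is $O(2^dd\log d)$ (cf. \cite{RS}, \cite{Swanepoel}). As far as we know, no sequence of $d$-dimensional spaces has been shown to have subexponential Borsuk numbers.

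More is known about the number $b_f(\nu)$, defined in the same way with finite sets only. A property is \emph{typical} if the norms lacking it form a set of first category. Following work of Matou\v{s}ek \cite{Matousek}, Alon, Buci\'c and Sauermann \cite{ABS} proved that the unit distance graph of a typical norm is $2^d$-colorable. Alon, Buci\'c and Davies \cite{ABD} improved this to $2d$, so typically $b_f(\nu)\leq 2d$. These theorems do not bound $b(\nu)$, because an infinite color class may avoid distance one and still have diameter one. Our main result covers all sets.

\begin{theorem}\label{Main}
For every $d\geq 2$, the norms $\nu$ on $\R^d$ with $b(\nu)\leq 200d^3$ form an open dense set.
\end{theorem}

In particular, for $d\geq 21$ the Boltyanski--Gohberg conjecture holds outside a nowhere dense set of norms.

It has been an open problem whether infinite sets make any difference at all. Kalai \cite[Section 2.1]{Kalai} asked this for Euclidean space, and suggested looking for a gap in other metric spaces. Swanepoel \cite[Section 3.1]{Swanepoel} raised the question whether $b(\nu)$ and $b_f(\nu)$ differ for some norm, noting that they agree in the plane and that there was no evidence either way. We show that they can be exponentially far apart.

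\begin{theorem}\label{Gap}
For every $d\geq 3$ there is a strictly convex norm $\nu$ on $\R^d$ with
\[
b_f(\nu)\leq 2d+2\qquad\text{and}\qquad b(\nu)\geq 2^{d-2}+1 .
\]
In particular, $b_f(\nu)<b(\nu)$ when $d\geq 6$.
\end{theorem}

Both proofs follow the scheme that Alon, Grytczuk, Laso\'n and Micha\l ek \cite{AGLM} used for colorings of the line. The bad objects are collected into closed subsets of a complete metric space. These subsets have no interior, because every object can be approximated by a piecewise simple one with independent parameters. For norms the approximating objects are generic polytopes, as in \cite{Matousek} and \cite{ABS}. The new step in Theorem \ref{Main} is that a single such approximation saves one part, for all sets at once (Section 2). For Theorem \ref{Gap} we apply the scheme among the norms in which one specially built compact set keeps its diameters (Section 3).

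\section{Proof of the main result}

We show that the norms with large Borsuk number form a closed set with empty interior. Throughout, $d\geq2$ is fixed, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the Euclidean norm and inner product.

\subsection{The setting}

Let $\mathcal N$ be the set of norms on $\R^d$, with the distance
\[
\rho(\mu,\nu)=\max_{|x|=1}\,\bigl|\log\mu(x)-\log\nu(x)\bigr| .
\]
This is a complete metric space, and its topology is that of the Hausdorff distance between unit balls. The \emph{bad} sets are
\[
\mathcal B(m)=\{\nu\in\mathcal N: b(\nu)>m\}.
\]
Note that $b(\nu)$ is always finite, since the unit ball is totally bounded.

Call a norm \emph{generic} if it has the form
\[
\pi(x)=\max_{1\leq i\leq N}|\langle a_i,x\rangle| ,
\]
where the $dN$ coordinates of $a_1,\ldots,a_N$ are algebraically independent over the rationals. Its unit sphere is the union of the faces $\pm F_i$, where
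\[
F_i=\{x:\pi(x)=\langle a_i,x\rangle=1\}.
\]
The \emph{mesh} of $\pi$ is the largest Euclidean diameter of a face $F_i$.

\begin{lemma}\label{Approx}
For every norm $\nu$, every $0<\varepsilon<1$ and every $\delta>0$ there is a generic norm $\pi$ of mesh less than $\delta$ with $(1-\varepsilon)\nu\leq\pi\leq\nu$.
\end{lemma}

\begin{proof}
For small $c>0$ the norm $\sigma=(1-\varepsilon/2)\nu+c|\cdot|$ is strictly convex, and $(1-\varepsilon)\nu<\sigma<\nu$ away from the origin. Polytopal norms are dense in $\mathcal N$, and algebraically independent tuples are dense among all tuples. So some sequence of generic norms tends to $\sigma$. Their meshes tend to zero, since otherwise the unit sphere of $\sigma$ would contain a segment. Any sufficiently late term will do.
\end{proof}

\subsection{The sets $\mathcal B(m)$ are closed}

This is a compactness argument. A related stability result is in \cite{LW}.

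\begin{lemma}\label{Closed}
If $b(\nu)\leq m$, then there is $0<\theta<1$ such that every set of $\nu$-diameter at most $1+\theta$ is a union of $m$ sets of $\nu$-diameter at most $1-\theta$. Consequently, $\mathcal B(m)$ is closed.
\end{lemma}

\begin{proof}
Suppose that for each $j\geq 2$ a set $K_j$ is a counterexample for $\theta=1/j$. We may take $K_j$ compact and containing the origin. A subsequence converges in the Hausdorff metric to a set $K$ of diameter at most one. For some $\eta>0$, the set $K$ is a union of $m$ sets of diameter at most $1-3\eta$. Their $\eta$-neighborhoods have diameter at most $1-\eta$ and cover all late terms of the subsequence, a contradiction.

Now let $\rho(\mu,\nu)<\log(1+\theta)$. A set of $\mu$-diameter one has $\nu$-diameter at most $1+\theta$, so it splits into $m$ parts of $\mu$-diameter at most $(1+\theta)(1-\theta)<1$. Hence the complement of $\mathcal B(m)$ is open.
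\end{proof}

\subsection{Diameters in a generic norm}

Fix a generic norm $\pi$ given by $a_1,\ldots,a_N$. Call two points \emph{partners} if their $\pi$-distance is one. We first observe that for $\pi$ only finite sets matter.

\begin{lemma}\label{Finite}
We have $b(\pi)=b_f(\pi)$.
\end{lemma}

\begin{proof}
Let $K$ have diameter one. Put
\[
g_i^-(x)=\langle a_i,x\rangle-\inf_{y\in K}\langle a_i,y\rangle,\qquad g_i^+=1-g_i^- .
\]
The set $P$ on which all these $2N$ functions are nonnegative is compact, contains $K$, and has diameter one. By compactness there is $0<\tau<1$ with the following property: if some of the functions are simultaneously smaller than $\tau$ at a point of $P$, then they have a common zero in $P$.

Select one common zero in $P$ for each family of functions that has one, and let $V$ be the finite set of selected points. For $x\in P$, let $v(x)\in V$ be the point selected for the family of all functions smaller than $\tau$ at $x$.

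Suppose $x,y\in P$ and $\pi(x-y)>1-\tau$. After possibly exchanging $x$ and $y$, we have $g_i^+(x)+g_i^-(y)<\tau$ for some $i$. Then $g_i^+(v(x))=g_i^-(v(y))=0$, so $v(x)$ and $v(y)$ are partners. Color $V$ with $b_f(\pi)$ colors so that partners differ, and give $x$ the color of $v(x)$. Each color class in $P$ has diameter at most $1-\tau$.
\end{proof}

The next two lemmas are where independence is used.

\begin{lemma}\label{Widths}
Let $V\subset\R^d$ be finite. Suppose that for each $i\in I$ there are $x_i,y_i\in V$ with $\langle a_i,x_i-y_i\rangle=1$. Then $|I|\leq d|V|$.
\end{lemma}

\begin{proof}
Each equation expresses one coordinate of $a_i$ rationally through its other coordinates and the coordinates of points of $V$. So $d|I|$ algebraically independent numbers lie in a field generated by $(d-1)|I|+d|V|$ numbers.
\end{proof}

The following count is essentially Whiteley's theorem on parallel redrawings \cite{Whiteley}. We include a proof, adapted from the zero-pattern argument for generic codes in \cite{BGM} and \cite{AGL}.

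\begin{lemma}\label{Count}
Let $V\subset\R^d$ be finite and nonempty, and let $A_1,\ldots,A_N$ be subsets of $V$ such that $\langle a_i,\cdot\rangle$ is constant on $A_i$. Then
\[
\sum_{i=1}^N\max\{|A_i|-1,0\}\leq d(|V|-1).
\]
\end{lemma}

\begin{proof}
Write $L(v)=\{i:v\in A_i\}$. For $U\subset V$ let $L(U)=\bigcup_{v\in U}L(v)$ and
\[
w(U)=\sum_{i=1}^N\max\{|A_i\cap U|-1,0\}=\sum_{v\in U}|L(v)|-|L(U)| .
\]
If the lemma fails, there is a minimal set $U$ with $|U|\geq2$ and $w(U)\geq d(|U|-1)$. Every nonempty proper subset $U'$ of $U$ satisfies $w(U')\leq d(|U'|-1)$. In particular, for $v\in U$ we have
\[
|L(v)|\geq w(U)-w(U\setminus\{v\})\geq d .
\]
Put $n=|L(U)|$. The inequality for $U$ says that $\sum_{v\in U}(|L(v)|-d)\geq n-d$. So we may choose integers $0\leq r_v\leq |L(v)|-d$, for $v\in U$, with sum $n-d$. The inequalities for the proper subsets then give
\begin{equation}\label{Hall}
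\sum_{v\in U'}r_v\leq|L(U')|-d\qquad\text{for all nonempty }U'\subset U .
\end{equation}

Form an $(n-d)\times n$ matrix $H$, with columns indexed by $L(U)$, that has $r_v$ rows with support $L(v)$ for each $v\in U$. Take its nonzero entries to be algebraically independent. By (\ref{Hall}), the supports of any $j\geq1$ rows cover at least $j+d$ columns. Hall's theorem now shows that deleting any $d$ columns leaves a nonsingular matrix. Thus $\ker H$ has dimension $d$, and its nonzero vectors have fewer than $d$ zero entries. Write
\[
\ker H=\{(\langle c_i,x\rangle)_{i\in L(U)}:x\in\R^d\}.
\]
Then any $d$ of the vectors $c_i$ are linearly independent. The rows of $H$ are $n-d$ independent linear relations among the $c_i$, each supported in some $L(v)$.

For any vectors $z=(z_i)_{i\in L(U)}$ in $\R^d$ and any set $S$ of $d+1$ indices, Cramer's rule gives a linear relation $\lambda^S(z)$ supported in $S$. Its coefficients are signed $d\times d$ determinants. If any $d$ of the $z_i$ are independent, then the $\lambda^S(z)$ with $S\subset L(v)$ span all relations supported in $L(v)$. Consider the matrix whose rows are the $\lambda^S(z)$ with $S\subset L(v)$ for some $v\in U$. It has rank at least $n-d$ at $z=c$. Its minors are integer polynomials in $z$, so it has rank at least $n-d$ at $z=a$ as well. Hence these $\lambda^S(a)$ span the whole $(n-d)$-dimensional space of relations among the $a_i$, $i\in L(U)$.

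Let $s_i$ be the value of $\langle a_i,\cdot\rangle$ on $A_i$. A relation $\lambda$ supported in $L(v)$ satisfies
\[
\sum_i\lambda_is_i=\Bigl\langle\sum_i\lambda_ia_i,v\Bigr\rangle=0 .
\]
So $(s_i)_{i\in L(U)}$ is orthogonal to all relations, and there is a point $x$ with $s_i=\langle a_i,x\rangle$ for all $i\in L(U)$. For each $v\in U$ the vector $v-x$ is orthogonal to at least $d$ of the $a_i$, whence $v=x$. This contradicts $|U|\geq 2$.
\end{proof}

\begin{lemma}\label{Order}
Suppose $\pi$ has mesh less than $\delta$. Every finite set $V$ of $\pi$-diameter at most one can be ordered so that the earlier partners of each point are covered by fewer than $4d$ sets of Euclidean diameter less than $\delta$.
\end{lemma}

\begin{proof}
It is enough to find a point all of whose partners in $V$ are so covered, for we can put it last and use induction. Let $I$ be the set of those $i$ for which $\langle a_i,x-y\rangle=1$ for some $x,y\in V$. For $i\in I$, let $A_i^+$ and $A_i^-$ be the subsets of $V$ on which $\langle a_i,\cdot\rangle$ is largest and smallest. Applying Lemma \ref{Count} once for each sign, and then Lemma \ref{Widths}, we get
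\[
\sum_{i\in I}\bigl(|A_i^+|+|A_i^-|\bigr)\leq 2d(|V|-1)+2|I|<4d|V| .
\]
So some point $v$ lies in fewer than $4d$ of the sets $A_i^{\pm}$. Each partner of $v$ lies in a set $A_i^{\mp}$ for which $v\in A_i^{\pm}$, and such a set is contained in $v\mp F_i$.
\end{proof}

\subsection{The set $\mathcal B(m_0)$ has empty interior}

Fix a prime $q$ with $8d<q<16d$, and put
\[
m_0=8d(d+1)q .
\]
Then $m_0<q^3$ and $m_0<200d^3$. The recoloring in the next proof is one round of Linial's color reduction \cite{Linial}, with the polynomial families of \cite{EFF}. Its use with a bound on earlier neighbors only follows \cite{BE}.

\begin{lemma}\label{Reduce}
If $b(\nu)=m>m_0$, then every neighborhood of $\nu$ contains a norm $\pi$ with $b(\pi)\leq m-1$.
\end{lemma}

\begin{proof}
Take $\theta$ from Lemma \ref{Closed}. Choose $h>0$ so that an axis-parallel cube of side $h$ has $\nu$-diameter less than $\theta/2$, and put $\delta=h/(2d+2)$.

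We use a standard covering by shifted cubes. For $j=0,\ldots,d$, remove from $\R^d$ all points with a coordinate at distance less than $\delta$ from the progression $h\mathbb Z+2j\delta$. What remains is a family $\mathcal Q_j$ of cubes at mutual distances at least $2\delta$. A real number is this close to at most one of the $d+1$ progressions, and a point has only $d$ coordinates. Hence the $d+1$ families together cover $\R^d$.

Let $\varepsilon>0$ be arbitrarily small, with $(1-\varepsilon)(1+\theta)\geq1$. By Lemma \ref{Approx} there is a generic norm $\pi$ of mesh less than $\delta$ with $(1-\varepsilon)\nu\leq\pi\leq\nu$. By Lemma \ref{Finite}, it suffices to color an arbitrary finite set $V$ of $\pi$-diameter one with $m-1$ colors so that partners differ.

The $\nu$-diameter of $V$ is at most $1+\theta$. So $V$ has a partition into sets $V_1,\ldots,V_m$ of $\nu$-diameter at most $1-\theta$. Partners are at $\nu$-distance at least one, so they lie in different parts. It is therefore enough to color
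\[
W=V_1\cup\ldots\cup V_{m_0+1}
\]
with $m_0$ colors, and to give each remaining part a color of its own.

Choose distinct polynomials $P_1,\ldots,P_{m_0+1}$ of degree at most two over $\mathbb F_q$. For each cube $Q$ that meets $W$, pick $k\leq m_0+1$ with $Q\cap V_k\neq\emptyset$ and put $P_Q=P_k$. Suppose that $Q$ and $Q'$ contain two partners from $W$, one each. Then every point of $Q$ is at $\nu$-distance more than $1-\theta$ from every point of $Q'$. No part meets both cubes, so $P_Q\neq P_{Q'}$.

Order $W$ by Lemma \ref{Order}, and fix $T\subset\mathbb F_q$ with $|T|=8d$. For each $v\in W$ choose an index $j(v)$ and a cube $Q(v)\in\mathcal Q_{j(v)}$ containing $v$. Consider the earlier partners $u$ of $v$ with $j(u)=j(v)$. A set of Euclidean diameter less than $\delta$ meets at most one cube of $\mathcal Q_{j(v)}$, so there are fewer than $4d$ different cubes $Q(u)$. Each polynomial $P_{Q(u)}$ agrees with $P_{Q(v)}$ in at most two places. Hence there is $t(v)\in T$ at which $P_{Q(v)}$ differs from all of them. Give $v$ the color
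\[
\bigl(j(v),\ t(v),\ P_{Q(v)}(t(v))\bigr).
\]
If an earlier partner has the same first two entries, then it has a different third entry. The number of available colors is $(d+1)\cdot 8d\cdot q=m_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
In any nonempty open subset of $\mathcal N$, choose a norm with the least Borsuk number. By Lemma \ref{Reduce} this number is at most $m_0<200d^3$. So the complement of $\mathcal B(200d^3)$ is dense, and it is open by Lemma \ref{Closed}.
\end{proof}

\section{Finite sets and compact sets}

We now prove Theorem \ref{Gap}. Let $d\geq3$ and $M=2^{d-2}+1$. Besides Baire's theorem, by which a nonempty complete metric space is not a countable union of nowhere dense sets, we need three known facts.

\begin{enumerate}
\item[(A)] There are $p_1,\ldots,p_M\in\R^{d-1}$ with $\langle p_i-p_j,p_i-p_l\rangle>0$ whenever $j\neq i$ and $l\neq i$. This is the theorem of Gerencs\'er and Harangi on acute sets \cite{GH}.
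\item[(B)] For every finite graph $G$ and every $g$, there is a finite graph of girth greater than $g$ that has the same chromatic number as $G$ and a homomorphism to $G$. This is a case of the sparse incomparability lemma \cite{NR}, \cite{NZ}.
\item[(C)] Every interval contains a Cantor set that is linearly independent over the rationals \cite{Mycielski}.
\end{enumerate}

\subsection{The setting}

Acyclic graphs can need many colors once the coloring has to respect a topology. This phenomenon is familiar from descriptive set theory \cite{KST}. We realize such a graph by diameters of a compact set.

\begin{lemma}\label{Model}
There are norms $\alpha,\beta$ on $\R^d$ with $\beta/2\leq\alpha\leq\beta$ such that the set $E=\{x:\alpha(x)=\beta(x)=1\}$ has the following properties.
\begin{enumerate}
\item[(i)] $E$ contains no segment.
\item[(ii)] No nonempty finite family of vectors from $E$, pairwise distinct up to sign, has sum zero.
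\end{enumerate}
Moreover, $b(\nu)\geq M$ for every norm $\nu$ with $\alpha\leq\nu\leq\beta$.
\end{lemma}

\begin{proof}
\emph{The arcs.} Translate the points from (A) so that their sum is zero. Summing the inequalities in (A) over $l$ gives $\langle p_i-p_j,p_i\rangle>0$ for $i\neq j$. Choose a skew-symmetric matrix $J$ for which $Jp_1,\ldots,Jp_M$ are distinct. This is possible because $d-1\geq2$, so each pair of points excludes only a proper subspace of such matrices. Define curves in $\R^d$ by
\[
\gamma_i(t)=\bigl((1-t^2)p_i+tJp_i,\ t\bigr).
\]
For $i\neq j$ the tangent vectors $\gamma_i'(0)=(Jp_i,1)$ and $\gamma_j'(0)=(Jp_j,1)$ are linearly independent. By skew-symmetry, both are orthogonal to
\[
n_{ij}=\bigl(p_i-p_j,\ -\langle p_i-p_j,Jp_i\rangle\bigr).
\]
For small $s,t$, let $n_{ij}(s,t)$ be the projection of $n_{ij}$ onto the orthogonal complement of $\gamma_i'(s)$ and $\gamma_j'(t)$. It is continuous in $(s,t)$, and $n_{ij}(0,0)=n_{ij}$.

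Along $\gamma_i$, the form $\langle n_{ij}(s,t),\cdot\rangle$ is a quadratic polynomial with critical point $s$. Its leading coefficient is close to $-\langle p_i-p_j,p_i\rangle<0$. Along $\gamma_j$ it has critical point $t$, and leading coefficient close to $\langle p_j-p_i,p_j\rangle>0$. Finally, by (A), the number $\langle n_{ij},\gamma_l(0)\rangle=\langle p_i-p_j,p_l\rangle$ is largest only for $l=i$ and smallest only for $l=j$. Hence there is $\eta>0$ such that, for all $i\neq j$ and $s,t\in[0,\eta]$, the form $\langle n_{ij}(s,t),\cdot\rangle$ attains its maximum on
\[
\Gamma=\bigcup_{l=1}^M\gamma_l([0,\eta])
\]
only at $\gamma_i(s)$, and its minimum only at $\gamma_j(t)$.

\emph{The graph.} Let $G_0$ be the complete graph on $\{1,\ldots,M\}$. Using (B), choose for each $k\geq1$ a finite graph $G_k$ of chromatic number $M$ and girth greater than $k$, with a homomorphism $f_k:G_k\to G_{k-1}$. We take $G_k$ so that all its proper subgraphs have smaller chromatic number. The image of $f_k$ has chromatic number at least $M$, so $f_k$ is onto both the vertices and the edges of $G_{k-1}$.

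Let $Z$ be the compact space of vertex sequences $z=(z_0,z_1,\ldots)$ with $f_k(z_k)=z_{k-1}$ for all $k\geq 1$. Join $z$ and $z'$ if $z_kz_k'$ is an edge of $G_k$ for every $k$. The set of adjacent pairs is compact, and every vertex and edge of each $G_k$ lifts to $Z$. This graph has no cycle, since a cycle would project to a cycle of the same length in $G_k$ for all large $k$.

\emph{The norms.} By (C) there is a continuous injection $\iota:Z\to[0,\eta]$ whose image is linearly independent over the rationals. Put
\[
x(z)=\gamma_{z_0}(\iota(z)),\qquad K=x(Z)\subset\Gamma .
\]
Let $z,z'$ be adjacent, so that $z_0\neq z_0'$. Normalizing the form found above, we get a linear form $\varphi_{z,z'}$ that equals $1$ at $x(z)-x(z')$ and is smaller than $1$ on the rest of $K-K$. It depends continuously on $(z,z')$. Let $B$ be a Euclidean ball about the origin on which all these forms are at most $1/2$. Let $\beta$ be the norm whose unit ball is the convex hull of $(K-K)\cup B$, and put
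\[
\alpha(y)=\max\Bigl\{\beta(y)/2,\ \max_{z,z'\text{ adjacent}}|\varphi_{z,z'}(y)|\Bigr\}.
\]
On the unit ball of $\beta$ we have $|\varphi_{z,z'}|\leq1$, with equality only at $\pm(x(z)-x(z'))$. Therefore $\beta/2\leq\alpha\leq\beta$ and
\[
E=\{x(z)-x(z'):z,z'\text{ adjacent}\}.
\]
All points of $E$ are extreme points of the unit ball of $\beta$, which gives (i).

A family as in (ii) comes from distinct edges, and these form a finite forest. The last coordinate of its sum is an integer combination of the numbers $\iota(z)$, in which a leaf has coefficient $\pm1$. So the sum is not zero.

\emph{The lower bound.} Let $\alpha\leq\nu\leq\beta$. Then $K$ has $\nu$-diameter one, and $\nu=1$ on $E$. Suppose $K$ is split into $m$ parts of diameter at most $1-\theta$, where $\theta>0$. By uniform continuity there is $k$ such that $z_k=z_k'$ implies $\nu(x(z)-x(z'))<\theta/2$. For each vertex $g$ of $G_k$ choose $z^g\in Z$ with $z^g_k=g$, and color $g$ by the part containing $x(z^g)$. Each edge $gg'$ lifts to $Z$, so $\nu(x(z^g)-x(z^{g'}))>1-\theta$. The coloring is thus proper, and $m\geq M$.
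\end{proof}

Fix $\alpha$, $\beta$ and $E$ as in the lemma, and let
\[
\mathcal M=\{\nu\in\mathcal N:\alpha\leq\nu\leq\beta\}.
\]
This is a nonempty complete metric space. For $n\geq1$, let $\mathcal C_n$ consist of those $\nu\in\mathcal M$ for which there are $k\leq n$ points $x_1,\ldots,x_k$ with $|x_r|\leq n$, not necessarily distinct, and vectors $u_1,\ldots,u_{dk+1}$, each of the form $x_r-x_s$, such that
\begin{equation}\label{Bad}
\nu(u_j)=1,\qquad \operatorname{dist}(u_j,E)\geq\frac1n,\qquad |u_j\pm u_l|\geq\frac1n\quad(j\neq l).
\end{equation}
Here $\operatorname{dist}$ is Euclidean. The number $1/n$ plays the role of the granularity in \cite{AGLM}.

\subsection{The sets $\mathcal C_n$ are nowhere dense}

The perturbation must now leave the vectors of $E$ on the unit sphere.

\begin{lemma}\label{Nowhere}
Each set $\mathcal C_n$ is closed and has empty interior in $\mathcal M$.
\end{lemma}

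\begin{proof}
Take a convergent sequence of norms in $\mathcal C_n$. Along a subsequence, the number $k$ and the index pairs defining the $u_j$ are constant, and the points $x_r$ converge. Conditions (\ref{Bad}) pass to the limit, so $\mathcal C_n$ is closed.

Now let $\nu\in\mathcal M$ and $0<\lambda<1$, and put
\[
\nu_-=(1-\lambda)\nu+\lambda\alpha,\qquad \nu_+=(1-\lambda)\nu+\lambda\beta .
\]
On the compact set
\[
S=\{u:\alpha(u)\leq1\leq\beta(u),\ \operatorname{dist}(u,E)\geq1/n\}
\]
we have $\alpha<\beta$. Hence $\nu_-<(1-\varepsilon)\nu_+$ on $S$ for some $0<\varepsilon<1$. By Lemma \ref{Approx} there is a generic norm $\pi$ of mesh less than $1/n$ with $(1-\varepsilon)\nu_+\leq\pi\leq\nu_+$. Let
\[
\mu=\max\{\nu_-,\pi\}.
\]
Then $\nu_-\leq\mu\leq\nu_+$. So $\mu\in\mathcal M$, and $\mu$ is as close to $\nu$ as we wish if $\lambda$ is small. Also $\mu=\pi$ on $S$.

Suppose that $\mu\in\mathcal C_n$. The corresponding vectors $u_j$ lie in $S$, so each of them lies, up to sign, in a face $F_i$ of $\pi$. Since the mesh is less than $1/n$, different vectors give different indices $i$. We obtain $dk+1$ indices from at most $k$ points, contrary to Lemma \ref{Widths}.
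\end{proof}

\begin{proof}[Proof of Theorem \ref{Gap}]
By Baire's theorem there is $\nu\in\mathcal M$ outside all the sets $\mathcal C_n$. Lemma \ref{Model} gives $b(\nu)\geq M$. Since $E$ is closed, $\nu$ has the following property.
\begin{enumerate}
\item[$(*)$] For every finite $V$, the set $V-V$ contains at most $d|V|$ pairs $\pm u$ of $\nu$-unit vectors outside $E$.
\end{enumerate}

We first check that $\nu$ is strictly convex. Otherwise, by (i), its unit sphere contains a segment $[u,u+w]$ disjoint from $E$. Fix an integer $r>2d$ and consider the at most $2r$ points
\[
u+\frac irw\quad(0\leq i<r),\qquad -\frac j{r^2}w\quad(0\leq j<r).
\]
They have $r^2>2dr$ different differences in this segment, no two of them opposite. This contradicts $(*)$.

Let $V$ be a finite nonempty set of diameter at most one, and join its points at distance one. Different edges give different pairs $\pm u$. Indeed, if $x-y=x'-y'=u$ with $x\neq x'$, then the unit vector $u$ is the midpoint of two distinct points $x-y'$ and $x'-y$ of the unit ball, which strict convexity forbids. By $(*)$, at most $d|V|$ edges have their vector outside $E$. By (ii), the other edges form a forest. So there are fewer than $(d+1)|V|$ edges, and some vertex has degree at most $2d+1$. The same holds for every subset of $V$, so the graph is $(2d+2)$-colorable. Hence $b_f(\nu)\leq2d+2$.
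\end{proof}

\section{Remarks and open problems}

The exceptional set in Theorem \ref{Main} is unavoidable. For large $d$ it contains the Euclidean norm, the maximum norm, and the norm of Theorem \ref{Gap}. Our argument gives no new bound for these norms, and it does not prove the Boltyanski--Gohberg conjecture for all norms.

The Borsuk number of a typical norm lies between $d+1$ and $200d^3$, and we have not determined its exact order. Two factors of $d$ come from the polynomial recoloring, and the third from the $d+1$ families of cubes. The bound $2d$ for finite sets \cite{ABD} suggests the following question.

\begin{problem}
Is there a constant $C$ such that, for every $d$, the norms on $\R^d$ with $b(\nu)\leq Cd$ are dense?
\end{problem}

The lower bound in Theorem \ref{Gap} is within a factor of four of the conjectured maximum over all norms. Kalai's question for the Euclidean norm itself remains open, and so does the case of the smallest dimensions.

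\begin{problem}
For which $d\in\{3,4,5\}$ is there a norm $\nu$ on $\R^d$ with $b_f(\nu)<b(\nu)$?
\end{problem}

\end{document}
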